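\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of partial regularity in nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the partial $C^{1,\alpha}$-regularity theorem of De Filippis, Mingione and Nowak for nonlinear nonlocal systems of order $2s>1$. It covers every $\alpha<2s-1$, the bound $n-2-\theta$ on the dimension of the singular set, and everywhere regularity in the plane.
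\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We revisit the partial regularity theory of De Filippis, Mingione \& Nowak \cite{DMN2} for systems that depend nonlinearly on the fractional difference quotient of the solution. Our purpose is to obtain its main theorem from a Caccioppoli inequality, a Neumann series and one compactness argument.

Let $n\ge2$, $N\ge1$, $0<s<1$, and let $\Omega\subset\R^n$ be open and bounded. With
\[
d_sv(x,y):=\frac{v(x)-v(y)}{|x-y|^s},\qquad \dd\mu:=\frac{\dd x\dd y}{|x-y|^n},
\]
the system in question is
\begin{equation}\label{sys}
\cN u=0\quad\text{in }\Omega,\qquad\text{where}\quad
\langle\cN u,\varphi\rangle:=\int_{\R^{2n}}\langle A(d_su),d_s\varphi\rangle\dd\mu .
\end{equation}
The vector field $A\in C^1(\R^N;\R^N)$ is odd and satisfies
\begin{equation}\label{ass}
\begin{cases}
\ |A(w)|\le\Lambda|w|,\qquad |\partial A(w)|\le\Lambda,\qquad \langle\partial A(w)\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2,\\[3pt]
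\ |\partial A(w_1)-\partial A(w_2)|\le\Lambda\,\omega(|w_1-w_2|)
\end{cases}
\end{equation}
for all $w,w_1,w_2,\xi\in\R^N$. Here $\Lambda\ge1$, the function $\omega\colon[0,\infty)\to[0,1]$ is continuous and non-decreasing with $\omega(0)=0$, and matrices carry the operator norm. The assumptions of \cite{DMN2} imply these. We denote by $L^1_{2s}$ the space of measurable maps $v\colon\R^n\to\R^N$ such that $(1+|x|)^{-n-2s}v\in L^1(\R^n)$.

\begin{definition}\label{defsol}
A weak solution to \eqref{sys} is a map $u\in W^{s,2}_{\loc}(\Omega;\R^N)\cap L^1_{2s}$ such that $\langle\cN u,\varphi\rangle=0$ for all $\varphi\in W^{s,2}(\R^n;\R^N)$ compactly supported in $\Omega$. Its regular set $\Omega_u$ is the open set of points of $\Omega$ near which $Du$ exists and is H\"older continuous.
\end{definition}

\begin{theorem}[Partial regularity]\label{T1}
Assume \eqref{ass} and $s>1/2$, and let $u$ be a weak solution to \eqref{sys}. Then $u\in C^{1,\alpha}_{\loc}(\Omega_u;\R^N)$ for every $\alpha\in(0,2s-1)$. If $n=2$, then $\Omega_u=\Omega$. If $n\ge3$, there is $\theta\equiv\theta(n,s,\Lambda)\in(0,1)$ such that
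\[
\cH^{n-2-\theta}(\Omega\setminus\Omega_u)=0,\qquad\text{and hence}\quad \dim_{\cH}(\Omega\setminus\Omega_u)\le n-2-\theta .
\]
\end{theorem}

The proof also yields the two descriptions of $\Omega_u$ given in \cite{DMN2}. To state them, for a ball $B=B_r(x)$ we set
\[
\|v\|_B:=\Big(\fint_B|v|^2\dd y\Big)^{1/2},\qquad
\tail(v;B):=r^{2s}\int_{\R^n\setminus B}\frac{|v(y)|}{|y-x|^{n+2s}}\dd y,
\]
and $\tn v_B:=\|v\|_B+\tail(v;B)$. When $s>1/2$ affine maps belong to $L^1_{2s}$, and we define the oscillation and the excess by
\[
\osc(v;B):=\min_{\ell\text{ affine}}\|v-\ell\|_B,\qquad E(v;B):=\min_{\ell\text{ affine}}\tn{v-\ell}_B .
\]

\begin{theorem}[Higher differentiability and the regular set]\label{T2}
Assume \eqref{ass} and let $u$ be a weak solution to \eqref{sys}. Then $Du\in W^{t,2}_{\loc}(\Omega;\R^{N\times n})$ for some $t\equiv t(n,s,\Lambda)\in(s,1)$. If $s>1/2$, then
\begin{equation}\label{regset}
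\Omega_u=\Big\{x\in\Omega:\ \lim_{r\to0}r^{1-s}\|Du\|_{B_r(x)}=0\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}[$\eps$-regularity]\label{T3}
Assume \eqref{ass}, $s>1/2$ and $0<\alpha<2s-1$. There are $\eps_*,c>0$, depending only on $n,N,s,\Lambda,\omega(\cdot),\alpha$, with the following property. If $u$ is a weak solution to \eqref{sys}, $B_r(x)\Subset\Omega$ and
\begin{equation}\label{small}
E(u;B_r(x))\le\eps_*r^s,
\end{equation}
then $u\in C^{1,\alpha}(B_{r/4}(x);\R^N)$ and $r^{1+\alpha}[Du]_{0,\alpha;B_{r/4}(x)}\le c\,E(u;B_r(x))$. Conversely, if $x\in\Omega_u$, then \eqref{small} holds for all sufficiently small $r$.
\end{theorem}

We add three comments on these statements.
\begin{itemize}
\item Theorems \ref{T1}, \ref{T2} and \ref{T3} contain \cite[Theorems 1.2, 1.3 and 1.5]{DMN2}, respectively. The excess used there differs from $\tn{u-\ell}_B$ by a factor of at most $\sqrt2$. The contribution of this paper is the proof.
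\item Some small refinements come at no cost. The number $\theta$ does not depend on $N$, the first part of Theorem \ref{T2} holds for every $s\in(0,1)$, and the ball of regularity in Theorem \ref{T3} is explicit.
\item The threshold $\eps_*$ is universal, but it comes from compactness and we do not compute it.
\end{itemize}

\subsection{Strategy}
Suppose that a small excess fails to decay like $r^{1+\alpha}$. We subtract the best affine map and rescale at the first radius where the decay is violated. Affine maps solve \eqref{sys}, so the rescaled maps solve linear systems. Whatever the slopes of the affine maps are, the coefficients converge weakly$^*$ to translation-invariant ones. The choice of the radius makes the limit map an \emph{entire} solution, growing no faster than $R^{1+\alpha}$ in the $L^2$-average sense, and at excess one from the affine maps.

Such a solution cannot exist. By the Caccioppoli inequality, each finite difference of an entire solution lowers its growth exponent by $s$. Differences of high order therefore vanish, and the solution is a polynomial, necessarily of degree at most one. Thus no regularity theory for the limit system is needed.

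The size of the singular set follows from $Du\in W^{t,2}_{\loc}$ with $t>s$. We obtain this by repeating a single difference quotient estimate (twice, when $s\ge1/2$). The gain $t-s$ comes from inverting a perturbation of the fractional Laplacian by a Neumann series.

\subsection{Comparisons with earlier work}
To our knowledge, the only previous proof of Theorem \ref{T1} is the one in \cite{DMN2}; related classes of systems are treated in \cite{DMN1,AB}. That proof develops $C^{1,\alpha}$-estimates for translation-invariant systems by a bootstrap in Besov spaces, and extends them to nonzero right-hand sides \cite[Sections 4 and 5]{DMN2}. It transfers them to $u$ through a harmonic approximation lemma from \cite{DMN1}, and it also relies on the fractional Gehring lemma of \cite{KMS,DMN1}. We use none of these results. In particular, the Liouville theorem of Section \ref{secL} takes the place of the whole theory of translation-invariant systems.

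From \cite{DMN2} we keep the affine excess, the linearization around affine maps, and the plan of bounding the singular set by differentiating $Du$ fractionally. The last of these goes back to \cite{Min} in the local case. Compactness proofs of partial regularity are classical \cite{GM}. Blowing up at an extremal scale to reach a Liouville theorem is an idea of Simon \cite{Sim}. Serra \cite{Ser} brought it to nonlocal equations, and Fall \cite{Fall} used it for weak solutions to scalar linear ones; these are the closest models for Section \ref{secB}. Our Liouville argument adapts the usual one for local systems with constant coefficients \cite{Gia}. Lemma \ref{meyers} is a version of the self-improving property of Kuusi, Mingione \& Sire \cite{KMS}. We prove it by the perturbation method of Meyers \cite{Mey}, in the spirit of the functional analytic approach of Auscher, Bortz, Egert \& Saari \cite{ABES}. The cut-off argument of Lemma \ref{local} is due to Diening, Kim, Lee \& Nowak \cite{DKLN}, and Lemma \ref{cacc} is standard \cite{DKP}. All these lemmas are proved below.

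\subsection{Organization of the paper}
Section \ref{secP} contains the notation, the classical facts we quote, and the Caccioppoli inequality. Section \ref{secF} locates the points where the excess of a Sobolev map is small. The Liouville theorem, higher differentiability and the blow-up occupy Sections \ref{secL}, \ref{secH} and \ref{secB}. Section \ref{secE} assembles the three theorems.

\section{Preliminary material}\label{secP}

\subsection{Notation and classical facts}
We write $B_r:=B_r(0)$ and $\tau_hv:=v(\cdot+h)-v$. The letter $c$ denotes a positive constant that may change from line to line. For $0<t<1$ we set $[v]_{t;U}:=\|d_tv\|_{L^2(U\times U,\mu)}$ and $[v]_t:=[v]_{t;\R^n}$. For $t>0$, the space $H^t:=W^{t,2}(\R^n;\R^N)$ carries the scalar product
\[
(v,\psi)_{H^t}:=\int_{\R^n}(1+|\xi|^2)^t\,\hat v\cdot\overline{\hat\psi}\dd\xi .
\]
Plancherel's theorem gives $\|\tau_hv\|_{L^2}\le2|h|^t\|v\|_{H^t}$ for $0<t\le1$ and, for $0<t<1$,
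\begin{equation}\label{planch}
[v]_t^2=\kappa_t\int_{\R^n}|\xi|^{2t}|\hat v|^2\dd\xi,\qquad \kappa_t:=2\int_{\R^n}\frac{1-\cos z_1}{|z|^{n+2t}}\dd z .
\end{equation}
The function $t\mapsto\kappa_t$ is positive and continuous on $(0,1)$. Besides Poincar\'e's inequality and the compactness of the embedding $W^{s,2}(B)\subset L^2(B)$ on balls (see \cite{DPV} for fractional spaces), we quote only the following two results.
\begin{itemize}
\item \emph{Campanato's criterion} \cite{Cam}. Let $0<\alpha<1$ and $v\in L^2(B_r(x))$. If $\osc(v;B_\rho(y))\le M\rho^{1+\alpha}$ for all $y\in B_{r/2}(x)$ and $0<\rho\le r/2$, then $v\in C^{1,\alpha}(B_{r/4}(x))$ and $[Dv]_{0,\alpha;B_{r/4}(x)}\le c(n,N,\alpha)M$.
\item \emph{The density lemma} \cite[Section 2.4.3]{EG}. If $G\in L^1(\R^n)$ and $0<d<n$, then $r^{-d}\int_{B_r(x)}|G|\dd y\to0$ as $r\to0$, for $\cH^d$-a.e.\ $x$.
\end{itemize}

Splitting the tail integral at $\partial B_r(x)$ shows that, with $c\equiv c(n,s)$,
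\begin{align}
\tn v_{B_{r/2}(x)}&\le4^{-s}\tn v_{B_r(x)}+c\|v\|_{B_r(x)},\label{half}\\
\tn v_{B_\rho(y)}&\le c\tn v_{B_r(x)}\qquad\text{if } B_\rho(y)\subset B_r(x)\text{ and }\rho\ge r/2 .\label{doub}
\end{align}
For \eqref{doub}, note that $|z-y|\ge|z-x|/2$ when $z\notin B_r(x)$. When $s>1/2$, inequality \eqref{doub} passes to $E$, and every affine map $\ell$ satisfies
\begin{equation}\label{aff}
\tn\ell_{B_r(x)}\approx\|\ell\|_{B_r(x)}\approx|\ell(x)|+r|D\ell|
\end{equation}
with constants depending on $n,N,s$. Finally, if $\zeta\in C_c^\infty(\R^n)$ and $0<t<1$, then $|\zeta(x)-\zeta(y)|\le c\min\{1,|x-y|\}$ gives
\begin{equation}\label{cut}
\int_{\R^{2n}}|g(y)|^2|d_t\zeta|^2\dd\mu\le c(n,t,\zeta)\|g\|_{L^2}^2 .
\end{equation}

\subsection{Linear systems}
A measurable field $K\colon\R^{2n}\to\R^{N\times N}$ is called \emph{elliptic} if $|K|\le\Lambda$ and $\langle K\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$ a.e., for all $\xi\in\R^N$. It is \emph{translation-invariant} if $K(x+h,y+h)=K(x,y)$ a.e., for each $h\in\R^n$. We set
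\[
\cB_K(v,\varphi):=\int_{\R^{2n}}\langle K\,d_sv,d_s\varphi\rangle\dd\mu .
\]
A map $v\in W^{s,2}_{\loc}(U)\cap L^1_{2s}$ solves $\cL_Kv=f$ in an open set $U$ if $\cB_K(v,\varphi)=\int\langle f,\varphi\rangle\dd x$ for all $\varphi\in H^s$ compactly supported in $U$. These integrals converge absolutely, and by mollification it suffices to test with $\varphi\in C_c^\infty(U)$. The equation $\cN v=f$ is understood in the same way.

Three elementary properties of $\cN$ will be used. First, if $u$ solves \eqref{sys}, then $y\mapsto r^{-s}u(x+ry)$ solves the same system in $(\Omega-x)/r$.

Second, $\cN\ell=0$ in $\R^n$ for every affine $\ell$ when $s>1/2$. Indeed, the integral in \eqref{sys} converges absolutely, $d_s\ell$ depends only on $z=x-y$, and $\int(\varphi(y+z)-\varphi(y))\dd y=0$ for each $z$.

Third, if $\cN u_1=f_1$ and $\cN u_2=f_2$ in $U$, then $v:=u_1-u_2$ solves
\begin{equation}\label{lin}
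\cL_Kv=f_1-f_2\ \text{ in }U,\qquad K:=\int_0^1\partial A(d_su_2+\lambda\,d_sv)\dd\lambda .
\end{equation}
By \eqref{ass}, this field $K$ is elliptic and
\begin{equation}\label{close}
|K-\partial A(d_su_2)|\le\Lambda\,\omega(|d_sv|).
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $K$ be elliptic and let $v\in W^{s,2}(B_r)\cap L^1_{2s}$ solve $\cL_Kv=f\in L^2(B_r)$ in $B_r$. Then, with $c\equiv c(n,s,\Lambda)$,
\[
r^s[v]_{s;B_{r/2}}\le c\,r^{n/2}\tn v_{B_r}+c\,r^{2s}\|f\|_{L^2(B_r)} .
\]
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Test with $\zeta^2v$, where $\zeta\in C_c^\infty(B_{3/4})$, $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Put $m:=(\zeta(x)^2+\zeta(y)^2)/2$ and $\bar v:=(v(x)+v(y))/2$. Then $d_s(\zeta^2v)=m\,d_sv+\bar v\,d_s(\zeta^2)$ and $|d_s(\zeta^2)|\le2\sqrt m\,|d_s\zeta|$. Young's inequality gives
\[
\langle Kd_sv,d_s(\zeta^2v)\rangle\ge\frac m{2\Lambda}|d_sv|^2-c\,|\bar v|^2|d_s\zeta|^2 .
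\]
By \eqref{cut}, the part of $\cB_K(v,\zeta^2v)$ over $B_1\times B_1$ is therefore at least $[v]_{s;B_{1/2}}^2/(2\Lambda)-c\|v\|_{B_1}^2$. The remaining part is bounded in modulus by
\[
c\int_{B_{3/4}}\int_{\R^n\setminus B_1}\frac{|v(x)|\,(|v(x)|+|v(y)|)}{|y|^{n+2s}}\dd y\dd x\le c\tn v_{B_1}^2 .
\]
The two parts add up to $\int\langle f,\zeta^2v\rangle\dd x\le\|f\|_{L^2(B_1)}^2+c\|v\|_{B_1}^2$, and the lemma follows.
\end{proof}

\section{Pointwise smallness of the excess}\label{secF}

The two lemmas of this section do not involve any equation.

\begin{lemma}\label{osctoE}
Let $s>1/2$ and let $v\in L^1_{2s}$ be square integrable near $x$. If $r^{-s}\osc(v;B_r(x))\to0$ as $r\to0$, then $r^{-s}E(v;B_r(x))\to0$.
\end{lemma}

\begin{proof}
Take $x=0$. Let $\ell_r$ attain $\osc(v;B_r)$ and put $a(r):=r^{-s}\tn{v-\ell_r}_{B_r}$. By \eqref{aff} and the minimality of $\ell_{r/2}$,
\[
\tn{\ell_r-\ell_{r/2}}_{B_{r/2}}\le c\|v-\ell_r\|_{B_{r/2}}\le c\osc(v;B_r).
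\]
Applying \eqref{half} to $v-\ell_r$, we obtain $a(r/2)\le2^{-s}a(r)+c\,r^{-s}\osc(v;B_r)$. Hence $a(2^{-j})\to0$ as $j\to\infty$, and \eqref{doub} covers the intermediate radii.
\end{proof}

\begin{lemma}\label{dim}
Let $v\in W^{1+t,2}_{\loc}(\Omega)$ with $s<t<\min\{1,s+1/2\}$, and put $\theta:=2(t-s)$. Then $r^{-s}\osc(v;B_r(x))\to0$ as $r\to0$. This holds for every $x\in\Omega$ if $n=2$, and for $\cH^{n-2-\theta}$-a.e.\ $x\in\Omega$ if $n\ge3$.
\end{lemma}

\begin{proof}
It suffices to work in a ball $B\Subset\Omega$. The function
\[
G(y):=\int_B\frac{|Dv(y)-Dv(z)|^2}{|y-z|^{n+2t}}\dd z
\]
belongs to $L^1(B)$. For $B_r(x)\subset B$, Poincar\'e's and Jensen's inequalities give
\[
r^{-2s}\osc(v;B_r(x))^2\le c\,r^{2-2s}\fint_{B_r(x)}\fint_{B_r(x)}|Dv(y)-Dv(z)|^2\dd z\dd y\le\frac c{r^{n-2-\theta}}\int_{B_r(x)}G\dd y .
\]
If $n=2$, the right-hand side tends to zero at every point. If $n\ge3$, apply the density lemma with $d=n-2-\theta$.
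\end{proof}

\section{Entire solutions to translation-invariant systems}\label{secL}

\begin{theorem}[Liouville property]\label{liou}
Let $K$ be elliptic and translation-invariant, and let $v$ solve $\cL_Kv=0$ in $\R^n$. If
\begin{equation}\label{growth}
\sup_{R\ge1}R^{-\gamma}\|v\|_{B_R}<\infty
\end{equation}
for some real number $\gamma<2s$, then $v$ is affine.
\end{theorem}

\begin{proof}
Constants here may depend on $v$. Since $\gamma<2s$, for $R\ge1$ we have
\[
\tail(v;B_R)\le c\sum_{j\ge1}4^{-sj}\|v\|_{B_{2^jR}}\le cR^\gamma .
\]
Let $R\ge\max\{1,|h|\}$. Average the inequality $|\tau_hv(x)|^2\le2|v(x+h)-v(y)|^2+2|v(y)-v(x)|^2$ over $y\in B_{|h|}(x)$, and integrate over $x\in B_R$. This gives $\|\tau_hv\|_{L^2(B_R)}\le c|h|^s[v]_{s;B_{2R}}$. By Lemma \ref{cacc},
\[
\|\tau_hv\|_{B_R}\le c\,|h|^sR^{-s}\tn v_{B_{4R}}\le c\,|h|^sR^{\gamma-s}.
\]
Since $K$ is translation-invariant, $\tau_hv$ is again an entire solution, and it satisfies \eqref{growth} with $\gamma-s$ in place of $\gamma$. Repeat this $k$ times, where $ks>\gamma+n/2$. For any $h_1,\dots,h_k\in\R^n$ we find
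\[
\|\tau_{h_1}\cdots\tau_{h_k}v\|_{L^2(B_R)}=O(R^{n/2+\gamma-ks})\to0\qquad\text{as }R\to\infty .
\]
All differences of order $k$ thus vanish, and so do all distributional derivatives of order $k$. Hence $v$ is a polynomial. Its degree is at most one because $\gamma<2$.
\end{proof}

\section{Higher differentiability}\label{secH}

Here $s\in(0,1)$ is arbitrary. Put $q:=(1-\Lambda^{-4})^{1/2}<1$. Using the continuity of $\kappa_t$, we fix $\delta\equiv\delta(n,s,\Lambda)$ such that
\begin{equation}\label{delta}
0<\delta<\min\{s,1-s\},\qquad q\sqrt{\kappa_{s+\delta}\,\kappa_{s-\delta}}<\kappa_s .
\end{equation}

\begin{theorem}\label{high}
Under assumptions \eqref{ass}, every weak solution $u$ to \eqref{sys} belongs to $W^{1+t,2}_{\loc}(\Omega;\R^N)$ for all $t\in(0,s+\delta)$.
\end{theorem}

The proof needs a linear estimate and a way of removing the part of $u$ lying far away.

\begin{lemma}[Self-improvement]\label{meyers}
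Let $K$ be elliptic, let $v\in H^s$ solve $\cL_Kv=f\in L^2(B_2)$ in $B_2$, and let $\zeta\in C_c^\infty(B_1)$. Then, with $c\equiv c(n,s,\Lambda,\zeta)$,
\[
\|\zeta v\|_{H^{s+\delta}}\le cM,\qquad\text{where}\quad M:=\|v\|_{L^2(\R^n)}+\|f\|_{L^2(B_2)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The system solved by $V:=\zeta v$.} Let $\psi\in H^s$. Apply the rule $d_s(\zeta g)=\zeta(x)\,d_sg+g(y)\,d_s\zeta$ to $g=v$ and $g=\psi$, and test the system with $\zeta\psi$. The result is
\[
\cB_K(V,\psi)=\int\langle f,\zeta\psi\rangle\dd x+\int\langle Kv(y),d_s\psi\rangle\,d_s\zeta\dd\mu-\int\langle Kd_sv,\psi(y)\rangle\,d_s\zeta\dd\mu .
\]
The first term is bounded by $cM\|\psi\|_{L^2}$. In the second we write $|d_s\zeta||d_s\psi|=|d_{s+\delta}\zeta||d_{s-\delta}\psi|$, so that Cauchy--Schwarz and \eqref{cut} bound it by $cM[\psi]_{s-\delta}$. For the third, note that $|x-y|$ is bounded away from zero on $\{d_s\zeta\ne0\}\setminus(B_1\times B_1)$. Together with Lemma \ref{cacc} this gives
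\[
\int_{\{d_s\zeta\ne0\}}|d_sv|^2\dd\mu\le[v]_{s;B_1}^2+c\|v\|_{L^2}^2\le cM^2,
\]
and by \eqref{cut} the third term is bounded by $cM\|\psi\|_{L^2}$. Altogether,
\begin{equation}\label{rhs}
|\cB_K(V,\psi)|\le cM\|\psi\|_{H^{s-\delta}}\qquad\text{for all }\psi\in H^s .
\end{equation}

\emph{Step 2: A Neumann series.} The field $J:=I-\Lambda^{-3}K$ satisfies $|J\xi|^2\le(1-2\Lambda^{-4}+\Lambda^{-4})|\xi|^2$, that is, $|J|\le q$. Define a linear operator $T\colon H^s\to H^s$ by
\[
\kappa_s(TW,\psi)_{H^s}=\cB_J(W,\psi)\qquad\text{for all }\psi\in H^s .
\]
For $\sigma\in\{0,\delta\}$ and $W\in H^{s+\sigma}$, Cauchy--Schwarz and \eqref{planch} give
\[
|\cB_J(W,\psi)|\le q\,[W]_{s+\sigma}[\psi]_{s-\sigma}\le q\sqrt{\kappa_{s+\sigma}\kappa_{s-\sigma}}\,\|W\|_{H^{s+\sigma}}\|\psi\|_{H^{s-\sigma}} .
\]
For every $Z\in H^s$, the norm $\|Z\|_{H^{s+\sigma}}\in[0,\infty]$ is the supremum of $(Z,\psi)_{H^s}$ over $\psi\in H^s$ with $\|\psi\|_{H^{s-\sigma}}\le1$. By \eqref{delta}, $T$ is therefore a strict contraction of both $H^s$ and $H^{s+\delta}$. Now $Z:=V-TV$ satisfies
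\[
\kappa_s(Z,\psi)_{H^s}=\big[\kappa_s(V,\psi)_{H^s}-\cB_I(V,\psi)\big]+\Lambda^{-3}\cB_K(V,\psi).
\]
The bracket is bounded by $\kappa_s\|V\|_{L^2}\|\psi\|_{L^2}$, by \eqref{planch} and $0\le(1+|\xi|^2)^s-|\xi|^{2s}\le1$. So \eqref{rhs} yields $\|Z\|_{H^{s+\delta}}\le cM$. Finally $V=\sum_{j\ge0}T^jZ$ in $H^s$, and this series converges in $H^{s+\delta}$ with norm at most $cM$.
\end{proof}

\begin{lemma}[Localization]\label{local}
Let $u$ be a weak solution to \eqref{sys} with $B_5\Subset\Omega$. Let $w:=\eta u$, where $\eta\in C_c^\infty(B_5)$ and $\eta=1$ on $B_4$. Then $\cN w=f$ in $B_3$ for a bounded map $f$ such that
\[
|\tau_hf|\le c\,|\tau_hw|+c\,|h|(1+|w|)\qquad\text{a.e.\ in }B_2,\text{ for }|h|<1 .
\]
The constant $c$ may depend on $u$, but not on $h$.
\end{lemma}

\begin{proof}
Put $a(\xi,z):=|z|^{-n-s}A(|z|^{-s}\xi)$. If $\varphi$ is supported in $B_3$, then $\langle A(d_sw)-A(d_su),d_s\varphi\rangle$ vanishes unless one of $x,y$ lies in $B_3$ and the other outside $B_4$. As $A$ is odd and $\cN u=0$, it follows that $\cN w=f$ in $B_3$ with $f(x):=F(x,w(x))$ and
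\[
F(x,\xi):=2\int_{\R^n\setminus B_4}\big[a(\xi-w(y),x-y)-a(\xi-u(y),x-y)\big]\dd y .
\]
By \eqref{ass}, $|\partial_\xi a|\le\Lambda|z|^{-n-2s}$ and $|\partial_za|\le c|\xi||z|^{-n-2s-1}$. Moreover $|x-y|\ge|y|/4$ in the integral, and $u,w\in L^1_{2s}$. Hence $F$ is bounded on $B_3\times\R^N$, and
\[
|F(x',\xi')-F(x,\xi)|\le c\,|\xi'-\xi|+c\,|x'-x|(1+|\xi|)\qquad\text{for }x,x'\in B_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We show that, for $s\le\beta\le1$,
\begin{equation}\label{step}
u\in W^{\beta,2}_{\loc}(\Omega)\quad\Longrightarrow\quad u\in W^{b,2}_{\loc}(\Omega)\ \text{ for all }b\in(0,\beta+s+\delta).
\end{equation}
Starting from $\beta=s$, finitely many applications lead to $\beta=1$, and one more proves the theorem.

By translation and scaling, it is enough to prove the conclusion of \eqref{step} near the origin, assuming $B_5\Subset\Omega$. Take $w\in H^\beta$ and $f$ from Lemma \ref{local}, and $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. Let $|h|<1$; the constants below do not depend on $h$. Applying \eqref{lin} to $w(\cdot+h)$ and $w$, we find an elliptic field $K_h$ such that $\cL_{K_h}\tau_hw=\tau_hf$ in $B_2$. Also $\|\tau_hw\|_{L^2}+\|\tau_hf\|_{L^2(B_2)}\le c|h|^\beta$. Lemma \ref{meyers} then gives $\|\zeta\tau_hw\|_{H^{s+\delta}}\le c|h|^\beta$. For $W:=\zeta w$ we have
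\[
\tau_h^2W=\tau_h(\zeta\tau_hw)+(\tau_h\zeta\,\tau_hw)(\cdot+h)+w(\cdot+h)\,\tau_h^2\zeta,
\]
and therefore
\[
\|\tau_h^2W\|_{L^2}\le c\big(|h|^{\beta+s+\delta}+|h|^{\beta+1}+|h|^2\big)\le c|h|^{\beta+s+\delta}.
\]
For $|\xi|\ge1$, a change of variables shows that $|\xi|^{2b}\le c\int_{B_1}|e^{ih\cdot\xi}-1|^4|h|^{-n-2b}\dd h$. By Plancherel's theorem,
\[
\int_{|\xi|\ge1}|\xi|^{2b}|\hat W|^2\dd\xi\le c\int_{B_1}\frac{\|\tau_h^2W\|_{L^2}^2}{|h|^{n+2b}}\dd h<\infty .
\]
Thus $W\in H^b$. Since $W=u$ on $B_{1/2}$, \eqref{step} follows.
\end{proof}

\section{Blow-up and decay of the excess}\label{secB}

\begin{proposition}[Excess decay]\label{decay}
Assume \eqref{ass} and $1<\gamma<2s$. There are $\eps,C>0$, depending only on $n,N,s,\Lambda,\omega(\cdot),\gamma$, with the following property. If $u$ is a weak solution to \eqref{sys}, $B_r(x)\Subset\Omega$ and $E(u;B_r(x))\le\eps r^s$, then
\[
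E(u;B_\rho(x))\le C\Big(\frac\rho r\Big)^{\gamma}E(u;B_r(x))\qquad\text{for all }0<\rho\le r .
\]
\end{proposition}

\begin{proof}
By scaling we take $B_r(x)=B_1$. By \eqref{doub} it suffices to consider dyadic $\rho$, that is, integer powers of $2$. Suppose that the assertion fails with $\eps=1/k$ and $C=k$, for every $k\ge1$. Then there are odd fields $A_k$ satisfying \eqref{ass}, and solutions $u_k$ to the corresponding systems in neighbourhoods of $\overline{B_1}$, such that $E_k(\rho):=E(u_k;B_\rho)$ satisfies
\[
E_k(1)\le1/k\qquad\text{and}\qquad E_k(\rho)>k\rho^\gamma E_k(1)\ \text{ for some dyadic }\rho\le1 .
\]

\emph{Step 1: Choice of the scale.} Let $r_k\le1/2$ be the largest such $\rho$, and put $e_k:=E_k(r_k)>0$. By \eqref{doub}, $E_k(2^{-j})\le c^jE_k(1)$ for all $j$, which forces $r_k\to0$. The maximality of $r_k$ gives
\begin{equation}\label{max}
E_k(Rr_k)\le k(Rr_k)^\gamma E_k(1)\le R^\gamma\min\{e_k,r_k^\gamma\}\qquad\text{for dyadic }R\in[2,1/r_k].
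\end{equation}
In particular $e_k\le cE_k(2r_k)\le cr_k^\gamma$, and since $\gamma>s$,
\[
\lambda_k:=r_k^{-s}e_k\to0 .
\]
Let $\ell_k$ attain $E_k(r_k)$ and define $v_k(y):=(u_k-\ell_k)(r_ky)/e_k$. Then
\begin{equation}\label{norm}
\tn{v_k}_{B_1}=E(v_k;B_1)=1,\qquad E(v_k;B_R)\le R^\gamma\quad\text{for dyadic }R\in[1,1/r_k].
\end{equation}
For these $R$, let the affine map $p_R$ attain $E(v_k;B_R)$, with $p_1=0$. If $2R\le1/r_k$, then \eqref{doub} and \eqref{norm} give $\tn{p_{2R}-p_R}_{B_R}\le cR^\gamma$. By \eqref{aff},
\[
|p_{2R}(0)-p_R(0)|\le cR^\gamma,\qquad|Dp_{2R}-Dp_R|\le cR^{\gamma-1}.
\]
Since $\gamma>1$, summing over dyadic scales yields $\tn{p_R}_{B_R}\le cR^\gamma$. Using \eqref{norm} and \eqref{doub} once more, we conclude that
\begin{equation}\label{grow}
\tn{v_k}_{B_R}\le cR^\gamma\qquad\text{for all }R\in[1,1/r_k],
\end{equation}
with $c$ independent of $k$ and $R$.

\emph{Step 2: Linearization.} The map $y\mapsto r_k^{-s}u_k(r_ky)$ and the affine map $P_k(y):=r_k^{-s}\ell_k(r_ky)$ both solve the system with field $A_k$ in $B_{1/r_k}$. Their difference is $\lambda_kv_k$. By \eqref{lin} and \eqref{close} there is an elliptic field $K_k$ such that
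\begin{equation}\label{Kk}
\cL_{K_k}v_k=0\ \text{ in }B_{1/r_k},\qquad|K_k-\partial A_k(d_sP_k)|\le\Lambda\,\omega(\lambda_k|d_sv_k|).
\end{equation}
The field $\partial A_k(d_sP_k)$ depends only on $x-y$.

\emph{Step 3: Compactness.} By Lemma \ref{cacc} and \eqref{grow}, for every $R$ the maps $v_k$ with $k$ large are bounded in $W^{s,2}(B_R)$. Along a subsequence, $v_k\to v$ in $L^2_{\loc}(\R^n)$ and a.e. By Fatou's lemma, $v\in W^{s,2}_{\loc}(\R^n)$ and $\tn v_{B_R}\le cR^\gamma$ for all $R\ge1$. For $1\le R\le1/r_k$ we have
\[
\tail(v_k-v;B_1)\le\|v_k-v\|_{L^1(B_R)}+cR^{\gamma-2s}.
\]
Let $k\to\infty$ and then $R\to\infty$. Since $\gamma<2s$, we obtain
\begin{equation}\label{strong}
\tn{v_k-v}_{B_1}\to0 .
\end{equation}
Along a further subsequence, $K_k\to K$ weakly$^*$ in $L^\infty(\R^{2n})$. The bounds defining ellipticity pass to the limit. The function $\omega(\lambda_k|d_sv_k|)$ is bounded by $1$ and tends to zero a.e. By \eqref{Kk}, $K$ is therefore also the weak$^*$ limit of $\partial A_k(d_sP_k)$, and so it is translation-invariant.

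\emph{Step 4: The limit system.} Fix $\varphi\in C_c^\infty(B_R;\R^N)$. For large $k$, \eqref{Kk} gives
\[
\cB_K(v,\varphi)=\cB_{K-K_k}(v,\varphi)+\cB_{K_k}(v-v_k,\varphi).
\]
The first term tends to zero, because $|d_sv||d_s\varphi|\in L^1(\mu)$. We split the second according to whether $|x-y|<\sigma$ or not, where $0<\sigma<1$. Near the diagonal we use Cauchy--Schwarz and $|d_s\varphi|\le c|x-y|^{1-s}$. With constants depending on $\varphi$ and $R$, this gives
\[
|\cB_{K_k}(v-v_k,\varphi)|\le c\,\sigma^{1-s}[v-v_k]_{s;B_{R+1}}+c(\sigma)\tn{v-v_k}_{B_1}.
\]
The seminorms are bounded in $k$. Letting $k\to\infty$ with \eqref{strong}, and then $\sigma\to0$, we get $\cB_K(v,\varphi)=0$. Thus $\cL_Kv=0$ in $\R^n$, and $v$ is affine by Theorem \ref{liou}. But then \eqref{norm} and \eqref{strong} give
\[
1=E(v_k;B_1)\le\tn{v_k-v}_{B_1}\to0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{secE}

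\subsection{Proof of Theorem \ref{T3}}
Take $\eps$ from Proposition \ref{decay} with $\gamma=1+\alpha$. For $y\in B_{r/2}(x)$, \eqref{doub} gives $E(u;B_{r/2}(y))\le cE(u;B_r(x))$. If $\eps_*$ is a sufficiently small multiple of $\eps$, then under \eqref{small} the proposition applies in every such ball $B_{r/2}(y)$. It yields
\[
\osc(u;B_\rho(y))\le E(u;B_\rho(y))\le c\Big(\frac\rho r\Big)^{1+\alpha}E(u;B_r(x))\qquad\text{for }0<\rho\le r/2 ,
\]
and Campanato's criterion gives the first assertion. Conversely, if $x\in\Omega_u$, then $u$ is Lipschitz near $x$, so $\osc(u;B_r(x))\le cr$ for small $r$. Since $s<1$, Lemma \ref{osctoE} shows that \eqref{small} holds for all small $r$. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Put $t:=s+\delta/2$, with $\delta$ from \eqref{delta}. Theorem \ref{high} gives $u\in W^{1+t,2}_{\loc}(\Omega;\R^N)$, which is the first assertion of Theorem \ref{T2}. From now on let $s>1/2$, and set
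\[
\mathcal R:=\Big\{x\in\Omega:\ \lim_{r\to0}r^{-s}\osc(u;B_r(x))=0\Big\}.
\]
Let $x\in\mathcal R$ and $\alpha\in(0,2s-1)$. By Lemma \ref{osctoE}, condition \eqref{small} holds on some ball centred at $x$, so $u$ is $C^{1,\alpha}$ near $x$ by Theorem \ref{T3}. In particular $\mathcal R\subset\Omega_u$. Since $s<1$, the set $\Omega_u$ is contained in the right-hand side of \eqref{regset}, and this in turn is contained in $\mathcal R$ by Poincar\'e's inequality. The three sets therefore coincide. This proves \eqref{regset}, and also that $u\in C^{1,\alpha}_{\loc}(\Omega_u;\R^N)$ for every $\alpha\in(0,2s-1)$.

Finally, apply Lemma \ref{dim} with $\theta=2(t-s)=\delta$. It shows that $\Omega\setminus\Omega_u=\Omega\setminus\mathcal R$ is empty when $n=2$, and has zero $\cH^{n-2-\theta}$-measure when $n\ge3$. \qed

\end{document}
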